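\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Rank two filtered $(\varphi,N)$-modules and the eigenspaces of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L/K$ be a finite Galois extension of $p$-adic fields and $E$ a sufficiently large coefficient field. We give a short proof of Dousmanis' classification of the weakly admissible filtered $(\varphi,N,L/K,E)$-modules of rank two, and correct some of its criteria. The normal forms, the submodules and the isomorphism classes are all read off from the generalized eigenspaces of $\varphi$, regarded as an $E$-linear map.
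\end{abstract}

\section{Introduction}

Let $p$ be a prime, $K$ a finite extension of $\Qp$, and $L/K$ a finite Galois extension. A representation of $G_K$ over a finite extension $E$ of $\Qp$ is $L$-semistable when its restriction to $G_L$ is semistable. The theorem of Colmez and Fontaine (\cite{CF00}, cf.\ \cite[Cor.\ 3.1.1.3]{BM02}) identifies the category of these representations with that of weakly admissible filtered $(\varphi,N,L/K,E)$-modules. For $E$ large enough, Dousmanis \cite{Do10} classified the modules of rank two. He gave normal forms, decided which are weakly admissible, found their submodules, and determined the isomorphisms between them. We give a new proof of this classification for all $p$, $K$ and $L$ (Theorems \ref{wa} and \ref{iso}). A few criteria in the arXiv text of \cite{Do10}, whose numbering we follow, are incorrect as stated. We prove corrected versions and give counterexamples to the originals in Remarks \ref{corr1} and \ref{corr2}.

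For $K=\Qp$ the problem was studied by Fontaine and Mazur \cite{FM95}, Breuil and M\'ezard \cite{BM02}, Savitt \cite{Sa05}, and Ghate and M\'ezard \cite{GM09}. The work closest to \cite{Do10} is that of Imai \cite{Im11}, who treats any $K$ for odd $p$ and suitably chosen $L$, one Galois type at a time, and describes the supercuspidal descent data more explicitly. Both \cite{Do10} and \cite{Im11} decompose a module by the idempotents of $L_0\otimes_{\Qp}E$, where $L_0$ is the maximal unramified subfield of $L$. So does the equivalence with Weil--Deligne representations in \cite[Prop.\ 4.1]{BS07}. Frobenius and the Galois group permute the resulting pieces. One must therefore either normalize tuples of matrices, or pass to a representation of the Weil group and afterwards rebuild the module.

We decompose instead by the generalized eigenspaces of the $E$-linear map $\varphi$. These pieces are \emph{preserved} by Frobenius and the Galois group, and are permuted by certain units of $L_0\otimes_{\Qp}E$. It follows in a few lines that the module is $L_0\otimes_{\Qp}V$ for an $E$-vector space $V$ on which all the operators act linearly (Lemma \ref{key}). This one lemma replaces the three main computations of \cite{Do10}: those of the canonical forms (\S2), of the stable submodules (\S4), and of the isomorphisms (\S6). It holds in any rank. No Weil group, Galois type or Galois cohomology enters the proof, and the Colmez--Fontaine theorem serves only to translate the results into the language of representations.

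The lemma is an explicit form of Galois descent for $L_0/\Qp$, and we know of no earlier use of it in this problem. The normal forms themselves are those of Dousmanis, and the units just mentioned already occur in his isomorphisms. The description of the filtrations by points of $\PP(E)$ is found in both \cite{Do10} and \cite{Im11}.

After recalling the definitions, we prove the lemma and derive the canonical forms in Section \ref{modules}. Section \ref{filtrations} describes the filtrations and Section \ref{invariants} the Hodge and Newton invariants. The two classification theorems occupy Sections \ref{list} and \ref{classes}. Section \ref{crystalline} recovers the infinite families of crystalline representations that exist for $K\ne\Qp$, and the Appendix treats rank one and arbitrary weights.

\tableofcontents

\subsection{Filtered modules and weak admissibility}

Put $G=\Gal(L/K)$, $m=[L:\Qp]$, $f=[L_0:\Qp]$ and $A=L_0\otimes_{\Qp}E$. Let $\tau$ be the absolute Frobenius of $L_0$, and normalize the valuation by $v_p(p)=1$. Both $\tau$ and $G$ act on $A$ through the first factor.

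\begin{definition}
A \emph{$(\varphi,N,L/K,E)$-module} is a finite free $A$-module $D$ with
\begin{itemize}
\item an $E$-linear, $\tau$-semilinear bijection $\varphi$;
\item an $A$-linear nilpotent map $N$ satisfying $N\varphi=p\varphi N$;
\item an $E$-linear, $L_0$-semilinear action of $G$ commuting with $\varphi$ and $N$.
\end{itemize}
It is \emph{filtered} if $D_L=L\otimes_{L_0}D$ carries a decreasing, exhaustive and separated filtration by $L\otimes_{\Qp}E$-submodules stable under the diagonal action of $G$.
\end{definition}

For an $L_0$-subspace $M\subset D$ stable under $\varphi$ and $N$, give $M_L$ the induced filtration and set
\[
t_H(M)=\sum_{i\in\Z} i\dim_L\gr^iM_L,\qquad
t_N(M)=\tfrac1f\,v_p\bigl(\det\nolimits_{L_0}(\varphi^f|_M)\bigr).
\]
The module $D$ is \emph{weakly admissible} if $t_H(M)\le t_N(M)$ for all such $M$, with equality for $M=D$. Its \emph{weakly admissible submodules} are then the $A$-submodules $M$ stable under $\varphi$, $N$ and $G$ with $t_H(M)=t_N(M)$. We call $D$ \emph{irreducible} if the only ones are $0$ and $D$, and \emph{split-reducible} if, as a filtered module, it is the direct sum of two nonzero ones.

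Throughout, $E$ is \emph{large enough} in the following sense: the set $S$ of $\Qp$-embeddings $L\to E$ has $m$ elements, and every eigenvalue of the $E$-linear map $\varphi^f$ is the $f$-th power of an element of $E$. This can be arranged by a finite extension of $E$. The first condition is assumed in \cite{Do10}, and the second is necessary for the canonical forms given there to exist.

\section{Rank two $(\varphi,N,L/K,E)$-modules}\label{modules}

Fix an embedding $\iota:L_0\to E$. For $g\in G$ and $\sigma\in S$, define $n(g),j(\sigma)\in\Z/f\Z$ by $g|_{L_0}=\tau^{n(g)}$ and $\sigma|_{L_0}=\iota\tau^{j(\sigma)}$. Identify $A$ with $E^{\Z/f\Z}$ by $x\otimes y\mapsto(\iota\tau^j(x)y)_j$, so that $\tau$ sends $(a_j)_j$ to $(a_{j+1})_j$. Let $\mu$ be the group of $f$-th roots of unity in $E$. For $\zeta\in\mu$, the unit $u_\zeta=(1,\zeta,\dots,\zeta^{f-1})$ of $A$ satisfies
\begin{equation}\label{units}
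\tau(u_\zeta)=\zeta u_\zeta,\qquad g(u_\zeta)=\zeta^{n(g)}u_\zeta,\qquad \sigma(u_\zeta)=\zeta^{j(\sigma)},
\end{equation}
where $\sigma$ is extended $E$-linearly.

\subsection{The eigenspaces of Frobenius}

Let $D$ be a $(\varphi,N,L/K,E)$-module of any rank and $M$ a $\varphi$-stable $A$-submodule. For $\alpha\in E^\times$, let $M[\alpha]$ be the generalized $\alpha$-eigenspace of the $E$-linear map $\varphi|_M$. The operator identities
\[
(\varphi-\zeta\alpha)\,u_\zeta=\zeta u_\zeta\,(\varphi-\alpha),\qquad
p\,(\varphi-\alpha/p)\,N=N\,(\varphi-\alpha)
\]
give
\begin{equation}\label{move}
u_\zeta M[\alpha]=M[\zeta\alpha],\qquad N\,D[\alpha]\subset D[\alpha/p].
\end{equation}

\begin{lemma}\label{key}
Let $R\subset E^\times$ be a set of representatives for $E^\times/\mu$, and put $V=\bigoplus_{\alpha\in R}D[\alpha]$.
\begin{enumerate}
\item[(1)] $V$ is stable under $\varphi$ and $G$, and also under $N$ if $pR=R$.
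\item[(2)] For each $\varphi$-stable $A$-submodule $M$, the multiplication map $A\otimes_E(M\cap V)\to M$ is bijective. In particular $D=A\otimes_EV=L_0\otimes_{\Qp}V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $G$ are $E$-linear and commute with $\varphi$, so they preserve each $D[\alpha]$. The assertion on $N$ follows from \eqref{move}.

(2) We have $M\cap V=\bigoplus_{\alpha\in R}M[\alpha]$. Generalized eigenspaces commute with extension of scalars, so we may check bijectivity after adjoining all $f$-th roots of unity $\zeta$ to $E$, keeping $R$ fixed. The $u_\zeta$ then form an $E$-basis of $A$, by Vandermonde. The products $\zeta\alpha$ with $\alpha\in R$ are pairwise distinct, and they include every eigenvalue of $\varphi$ because $E$ was large enough. By \eqref{move},
\[
M=\bigoplus_{\zeta}\bigoplus_{\alpha\in R}M[\zeta\alpha]=\bigoplus_\zeta u_\zeta\,(M\cap V).\qedhere
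\]
\end{proof}

A set $R$ with $pR=R$ exists: choose representatives of the classes with $0\le v_p<1$ and multiply them by all integer powers of $p$.

\subsection{Canonical forms}

\begin{proposition}\label{forms}
A $(\varphi,N,L/K,E)$-module of rank two has a basis $\underline\eta=(\eta_1,\eta_2)$ in which the matrices $\Phi$ of $\varphi$, $[N]$ of $N$ and $\lambda(g)$ of $g\in G$ have entries in $E$ and are given by one row of the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll|c|c|c}
\multicolumn{2}{c|}{\text{Type}}&\Phi&[N]&\lambda\\ \hline
\mathrm{I}&\text{F-semisimple, non-scalar}&\diag(\alpha,\delta),\ \alpha^f\ne\delta^f&0&\diag(\chi,\psi)\\
\mathrm{II}&\text{nonzero monodromy}&\diag(p\delta,\delta)&\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)&\diag(\chi,\chi)\\
\mathrm{III}&\text{F-scalar}&\diag(\alpha,\alpha)&0&\text{arbitrary}\\
\mathrm{IV}&\text{non-F-semisimple}&\left(\begin{smallmatrix}\alpha&0\\1&\alpha\end{smallmatrix}\right)&0&\diag(\chi,\chi)
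\end{array}
\]
Here $\alpha,\delta\in E^\times$, and $\chi,\psi:G\to E^\times$ and $\lambda:G\to GL_2(E)$ are homomorphisms. Conversely, all such data define a module.
\end{proposition}

\begin{proof}
Apply Lemma \ref{key} with $pR=R$. Then $V$ is a plane stable under all the operators, and an $E$-basis of $V$ is an $A$-basis of $D$.

If $N\ne0$, it maps some $D[\alpha]\subset V$ nontrivially to $D[\alpha/p]\subset V$. These are then two lines spanning $V$, and $D[\alpha/p^2]=0$. Take $\eta_1\ne0$ in $D[\alpha]$ and $\eta_2=N\eta_1$. The group $G$ preserves $D[\alpha]$ and commutes with $N$, so we have type II.

If $N=0$, put $\varphi|_V$ in Jordan form. If it has two distinct eigenvalues, they have distinct $f$-th powers because they lie in $R$, and $G$ preserves the eigenlines. This is type I. If it is scalar, we have type III. If it is a Jordan block, the matrices commuting with it are the $\left(\begin{smallmatrix}a&0\\b&a\end{smallmatrix}\right)$, and those of finite order have $b=0$. This is type IV.

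For the converse, let $\tau\otimes\Phi$, $1\otimes[N]$ and $g\otimes\lambda(g)$ act on $L_0\otimes_{\Qp}E^2$. The axioms hold because $G$ commutes with $\tau$ on $L_0$.
\end{proof}

Any basis as in the proposition is called \emph{standard}. In every type we write $\alpha,\delta$ for the diagonal entries of $\Phi$. Either $\alpha=\delta$ or $\alpha^f\neq\delta^f$, so some set of representatives $R$ contains both. The plane $V$ attached to this $R$ contains $\eta_1$ and $\eta_2$. Hence, for \emph{every} standard basis,
\begin{equation}\label{plane}
V=E\eta_1\oplus E\eta_2=D[\alpha]+D[\delta],
\end{equation}
and Lemma \ref{key}(2) applies to this plane. We identify its set of lines with $\PP(E)$ by sending $E(x\eta_1+y\eta_2)$ to $z=y/x$. Thus $0=E\eta_1$ and $\infty=E\eta_2$. Matrices act on $\PP(E)$ through their action on lines.

\section{Galois-stable filtrations}\label{filtrations}

Fix a standard basis. The map $x\otimes v\mapsto(\sigma(x)v)_\sigma$ identifies $D_L=L\otimes_{\Qp}V$ with $\prod_{\sigma\in S}V$. A filtration of $D_L$ by $L\otimes_{\Qp}E$-submodules is therefore a family of filtrations $\Fil_\sigma$ of $V$. As in \cite{Do10}, we take the jumps of $\Fil_\sigma$ to be $0$ and $k_\sigma\ge0$, so that the labeled Hodge--Tate weights are $\{0,-k_\sigma\}$. The Appendix removes this normalization.

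Let $S^+=\{\sigma\in S:k_\sigma>0\}$. The filtration is given by the \emph{weights} $k_\sigma$ and by one line $z_\sigma\in\PP(E)$ for each $\sigma\in S^+$:
\begin{equation}\label{fil}
\Fil_\sigma^i=\begin{cases}V&\text{if }i\le0,\\ z_\sigma&\text{if }1\le i\le k_\sigma,\\ 0&\text{if }i>k_\sigma.\end{cases}
\end{equation}
The group $G$ acts freely on $S$ by $\sigma\mapsto\sigma g$, with $[K:\Qp]$ orbits.

\begin{proposition}\label{stable}
The filtration \eqref{fil} is $G$-stable if and only if, for all $g\in G$,
\begin{equation}\label{equivariant}
k_{\sigma g}=k_\sigma\quad(\sigma\in S),\qquad z_{\sigma g}=\lambda(g)^{-1}z_\sigma\quad(\sigma\in S^+).
\end{equation}
Thus $k_\sigma$ and $z_\sigma$ may be chosen freely at one embedding in each orbit, and these choices determine the filtration.
\end{proposition}

\begin{proof}
Since $g(x\otimes v)=g(x)\otimes\lambda(g)v$, the element $g$ sends $(v_\sigma)_\sigma$ to $(\lambda(g)v_{\sigma g})_\sigma$. Stability thus means $\lambda(g)\Fil^i_{\sigma g}=\Fil^i_\sigma$ for all $g$, $\sigma$ and $i$, which is \eqref{equivariant}. The last assertion holds because the action on $S$ is free.
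\end{proof}

\section{Hodge and Newton invariants}\label{invariants}

Apart from the action of $G$, the next lemma is \cite[Prop.\ 3.1.1.5]{BM02}. We include the usual Harder--Narasimhan argument (cf.\ \cite[\S2]{He11}).

\begin{lemma}\label{test}
If $t_H(M)\le t_N(M)$ for all $A$-submodules $M$ stable under $\varphi$, $N$ and $G$, then the same inequality holds for all $L_0$-subspaces stable under $\varphi$ and $N$.
\end{lemma}

\begin{proof}
On the latter subspaces put $d=t_H-t_N$. It takes finitely many values, since $t_H$ is a bounded integer and $ft_N$ is the sum of the valuations of some of the eigenvalues of $\varphi^f$ over $L_0$. If $\Fil^aD_L=D_L$, then
\[
t_H(M)=a\dim_{L_0}M+\sum_{i>a}\dim_L(M_L\cap\Fil^iD_L).
\]
Dimension and $t_N$ are additive in exact sequences, and $(M+M')_L\cap\Fil^i$ contains the sum of $M_L\cap\Fil^i$ and $M'_L\cap\Fil^i$. Hence
\[
d(M+M')+d(M\cap M')\ge d(M)+d(M').
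\]
The subspaces maximizing $d$ are therefore closed under sums, and there is a largest one, $M_0$. The groups $E^\times$ and $G$ permute the $(\varphi,N)$-stable subspaces and preserve $d$, so they preserve $M_0$. By hypothesis $d(M_0)\le0$.
\end{proof}

Let $Z$ be the set of lines in $V$ stable under $\varphi$ and $N$. From the table,
\[
Z=\{0,\infty\}\ \text{in type I},\qquad Z=\{\infty\}\ \text{in types II and IV},\qquad Z=\PP(E)\ \text{in type III}.
\]
For $z\in Z$, let $\alpha_z$ be the eigenvalue of $\varphi$ on $z$ and let $D_z=A\otimes_Ez$. Put
\[
k=\sum_{\sigma\in S}k_\sigma,\qquad w(z)=\sum_{\sigma\in S^+,\ z_\sigma=z}k_\sigma,\qquad \kappa=\frac{[E:\Qp]}{m}.
\]

\begin{proposition}\label{numbers}
The $A$-submodules of $D$ stable under $\varphi$ and $N$ are $0$, $D$ and the $D_z$ with $z\in Z$. The submodule $D_z$ is $G$-stable if and only if $\lambda(G)$ fixes $z$. Moreover
\[
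t_H(D)=\kappa k,\quad t_N(D)=\kappa m\,v_p(\alpha\delta),\qquad
t_H(D_z)=\kappa\,w(z),\quad t_N(D_z)=\kappa m\,v_p(\alpha_z).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{key}(2), the $\varphi$-stable $A$-submodules are the $M=L_0\otimes_{\Qp}W$ with $W=M\cap V$ a $\varphi$-stable $E$-subspace of $V$. Such an $M$ is stable under $N$, or under $G$, exactly when $W$ is. The determinant of $\varphi^f$ on $M$ over $L_0$ is the norm from $E$ to $\Qp$ of $\det_E(\Phi|_W)^f$, which gives $t_N$. The values of $t_H$ follow from \eqref{fil}, because $M_L=\prod_\sigma W$ and $\dim_L=\kappa\dim_E$ on $L\otimes_{\Qp}E$-modules.
\end{proof}

\section{The weakly admissible modules of rank two}\label{list}

\begin{theorem}\label{wa}
Up to isomorphism, the filtered $(\varphi,N,L/K,E)$-modules of rank two with labeled Hodge--Tate weights $(\{0,-k_\sigma\})_\sigma$ are the modules of Proposition \ref{forms} with a filtration \eqref{fil} satisfying \eqref{equivariant}. Let $D$ be one of them.
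\begin{enumerate}
\item[(1)] $D$ is weakly admissible if and only if it satisfies the conditions for its type:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\mathrm{I}&m\,v_p(\alpha\delta)=k&w(0)\le m\,v_p(\alpha)\ \text{ and }\ w(\infty)\le m\,v_p(\delta)\\
\mathrm{II}&2m\,v_p(\delta)+m=k&w(\infty)\le m\,v_p(\delta)\\
\mathrm{III}&2m\,v_p(\alpha)=k&w(z)\le m\,v_p(\alpha)\ \text{ for all }z\in\PP(E)\\
\mathrm{IV}&2m\,v_p(\alpha)=k&w(\infty)\le m\,v_p(\alpha)
\end{array}
\]
\item[(2)] Suppose that $D$ is weakly admissible. Let $C$ be the set of $z\in Z$ at which the inequality in (1) is an equality and which are fixed by $\lambda(G)$; the latter is automatic outside type III. The nonzero proper weakly admissible submodules of $D$ are the $D_z$ with $z\in C$. The module $D$ is irreducible if $C$ is empty, reducible and non-split if $C$ has one element, and split-reducible otherwise.
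\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion combines Propositions \ref{forms} and \ref{stable}. By Lemma \ref{test} and Proposition \ref{numbers}, weak admissibility means that $m\,v_p(\alpha\delta)=k$ and $w(z)\le m\,v_p(\alpha_z)$ for all $z\in Z$. This is (1).

Proposition \ref{numbers} also gives the list of submodules in (2). It remains to show that two distinct points $z,z'\in C$ split $D$. We have $V=z\oplus z'$, so
\[
w(z)+w(z')=m\,v_p(\alpha_z\alpha_{z'})=m\,v_p(\alpha\delta)=k.
\]
Every $z_\sigma$ is therefore $z$ or $z'$, and $D=D_z\oplus D_{z'}$ as filtered modules.
\end{proof}

In particular, types II and IV never split, and a weakly admissible module of type I splits exactly when every $z_\sigma$ is $0$ or $\infty$. In type III with $\lambda$ irreducible, Lemma \ref{test} shows that the equality in (1) implies the inequalities.

\begin{remark}
The Galois type can be read off as well. If $\gamma\in W_K$ induces the $a$-th power of the absolute Frobenius on the residue field and has image $g\in G$, it acts on the Weil--Deligne representation through $g\varphi^{-a}=1\otimes\lambda(g)\Phi^{-a}$. So we are in the principal series case in types I and IV, and in the special case in type II. Type III is supercuspidal if $\lambda$ is absolutely irreducible, and principal series otherwise.
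\end{remark}

\begin{remark}\label{corr1}
Theorem \ref{wa} corresponds to \cite[\S\S5.2--5.4]{Do10}, where $m=ef$, the point $z_{\sigma_i}$ is $y_i/x_i$, and $w(c)$ is written $k(c)$. There are three differences.

(a) The equality for type IV in \cite[(5.4)]{Do10} has an extra term $ef$. This would exclude the weakly admissible module of type IV with $\alpha=1$ and all weights zero.

(b) The submodules counted in \cite[\S5.3]{Do10} are not required to be $G$-stable, so they describe the restriction of the representation to $G_L$. To obtain them, apply Theorem \ref{wa} with $K=L$. The distinction matters: in type III with $\alpha=1$, zero weights and $\lambda$ irreducible, all the inequalities are equalities and yet $D$ is irreducible.

(c) The splitting condition $k(c_1)=k(c_2)$ in \cite[\S5.3]{Do10} requires the common value to be $m\,v_p(\alpha)$. If $L=K$ is cubic, all weights are $1$, $v_p(\alpha)=1/2$ and the $z_\sigma$ are $1,2,3$, then $w(1)=w(2)$ but $D$ is irreducible.
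\end{remark}

\section{Isomorphism classes}\label{classes}

\subsection{The isomorphism criterion}

Let $D$ and $D'$ be filtered modules of rank two with standard bases, not necessarily weakly admissible. We mark the data of $D'$ with a prime. For $\zeta\in\mu$, write $\zeta^n$ for the character $g\mapsto\zeta^{n(g)}$ of $G$. In type I, \emph{swapping} $\eta_1$ and $\eta_2$ replaces $(\alpha,\delta,\chi,\psi,z_\sigma)$ by $(\delta,\alpha,\psi,\chi,1/z_\sigma)$.

\begin{theorem}\label{iso}
The modules $D$ and $D'$ are isomorphic if and only if they have the same type and the same weights $k_\sigma$, and the condition below for that type holds. In each case $\sigma$ runs over $S^+$.
\begin{enumerate}
\item[\textup{I.}] Possibly after swapping, there are $\zeta,\xi\in\mu$ and $c\in E^\times$ with
\[
\alpha'=\zeta\alpha,\quad\delta'=\xi\delta,\quad\chi'=\zeta^n\chi,\quad\psi'=\xi^n\psi,\quad z'_\sigma=c\,(\zeta/\xi)^{j(\sigma)}z_\sigma.
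\]
\item[\textup{II.}] There is $\zeta\in\mu$ with
\[
\delta'=\zeta\delta,\quad\chi'=\zeta^n\chi,\quad z'_\sigma=z_\sigma.
\]
\item[\textup{III.}] There are $\zeta\in\mu$ and $P\in GL_2(E)$ with
\[
\alpha'=\zeta\alpha,\quad\lambda'=\zeta^nP^{-1}\lambda P,\quad z'_\sigma=P^{-1}z_\sigma.
\]
\item[\textup{IV.}] There are $\zeta\in\mu$ and $c\in E$ with
\[
\alpha'=\zeta\alpha,\quad\chi'=\zeta^n\chi,\quad z'_\sigma=\zeta^{-1}(z_\sigma-c).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
An isomorphism $D'\to D$ amounts to a standard basis $\underline\eta'$ of $D$ in which $D$ has the primed data. It therefore suffices to list all standard bases of $D$.

The weights do not depend on the basis. Nor do the type and the set $\{\alpha^f,\delta^f\}$, since they are determined by $N$ and $\varphi^f=1\otimes\Phi^f$. So, after a possible swap in type I, we have $\alpha'=\zeta\alpha$ and $\delta'=\xi\delta$ with $\zeta,\xi\in\mu$, and $\zeta=\xi$ outside type I. By \eqref{move},
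\[
\eta_1'\in D[\alpha']=u_\zeta D[\alpha],\qquad \eta_2'\in D[\delta']=u_\xi D[\delta].
\]
By \eqref{plane}, the spaces $D[\alpha]$ and $D[\delta]$ are $E\eta_1$ and $E\eta_2$ in types I and II, and both equal $V$ in types III and IV. We must also have $\eta'_2=N\eta'_1$ in type II, and $\eta_2'=(\varphi-\alpha')\eta_1'$ in type IV. Hence $\underline\eta'$ is of the form
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{rl@{\qquad}rl}
\mathrm{I}:&(a\,u_\zeta\eta_1,\ a\,c^{-1}u_\xi\eta_2),&
\mathrm{II}:&a\,u_\zeta\,(\eta_1,\eta_2),\\
\mathrm{III}:&u_\zeta\,(\eta_1,\eta_2)P,&
\mathrm{IV}:&a\,u_\zeta\,(\eta_1+c\eta_2,\ \zeta\eta_2),
\end{array}
\]
with $a\in E^\times$ and with $c$ and $P$ as in the statement.

By \eqref{units}, a factor $u_\zeta$ on a basis vector multiplies the action of $\varphi$ by $\zeta$, the action of $g$ by $\zeta^{n(g)}$, and the $\sigma$-component of the vector by $\zeta^{j(\sigma)}$. So each basis displayed is standard, and its data are those in the statement.
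\end{proof}

\begin{remark}\label{corr2}
Cases I and II are the criteria of \cite[\S\S6.4.2--6.4.3]{Do10}, except that every embedding of weight zero must be ignored, as it carries no line. Cases III and IV replace \cite[\S\S6.4.4--6.4.5]{Do10}. The first of those omits the twist $\zeta^n$, and the second requires $\sum_{i=0}^{n(g)-1}\zeta^{-2i}=0$ when $\zeta\ne1$. For a counterexample to both, let $L$ be the unramified quadratic extension of $K=\Qp$, and take type III or IV with $\alpha=1$, trivial $\lambda$ and zero weights. In the standard basis $u_{-1}(\eta_1,-\eta_2)$, the same module has $\alpha'=-1$ and $G$ acts by its nontrivial character. Both criteria would declare these two presentations non-isomorphic.
\end{remark}

\subsection{A list without repetitions}

Suppose also that $E$ is a splitting field for $G$. Fix total orders on $S$ and on a set of representatives $R$ with $pR=R$. Fix one homomorphism $G\to GL_2(E)$ in each conjugacy class, diagonal if it is reducible.

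\begin{corollary}
Each isomorphism class has exactly one set of data in which $\alpha,\delta\in R$, with $\alpha$ preceding $\delta$ in type I and $\lambda$ a chosen representative in type III, and in which the following hold as far as the points named exist.
\begin{itemize}
\item In type I, and in type III with $\lambda$ diagonal and non-scalar, the first $z_\sigma\notin\{0,\infty\}$ is $1$.
\item In type III with $\lambda$ scalar, the first three distinct values of the $z_\sigma$ are $0,\infty,1$.
\item In type IV, the first $z_\sigma\ne\infty$ is $0$.
\end{itemize}
\end{corollary}

\begin{proof}
The conditions on $\alpha$, $\delta$ and $\lambda$ can be met by the proof of Proposition \ref{forms}. In Theorem \ref{iso} they exclude the swap, force $\zeta=\xi=1$, and make $P$ centralize $\lambda$. In the three cases listed, the remaining substitutions are $z\mapsto cz$, all of $PGL_2(E)$, and $z\mapsto z-c$ respectively. Each orbit of families $(z_\sigma)$ under these groups contains exactly one family normalized as stated. In type II, and by Schur's lemma in type III with $\lambda$ irreducible, only the identity remains.
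\end{proof}

\section{Consequences for crystalline representations}\label{crystalline}

Now let $L=K$, so that weakly admissible modules with $N=0$ correspond to crystalline representations of $G_K$. The \emph{characteristic polynomial} of $D$ is that of the $A$-linear map $\varphi^f$, namely $(X-\alpha^f)(X-\delta^f)$. The next two statements correspond to \cite[Cor.\ 7.2 and 7.4]{Do10}.

\begin{corollary}\label{families}
Let $D$ be weakly admissible of type I, and let $J=\{\sigma\in S^+:z_\sigma\ne0,\infty\}$.
\begin{enumerate}
\item[(1)] If $\alpha^f+\delta^f$ is a $p$-adic unit, then $D$ is reducible.
\item[(2)] Letting the $z_\sigma$ with $\sigma\in J$ vary in $E^\times$ gives weakly admissible modules with the same characteristic polynomial and the same set $C$. Their isomorphism classes are parametrized by $(E^\times)^J/E^\times$, and are infinite in number exactly when $|J|>1$.
\end{enumerate}
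\end{corollary}

\begin{proof}
(1) By Theorem \ref{wa}, $\alpha$ and $\delta$ are integral. One of them is therefore a unit, and the corresponding inequality is an equality.

(2) The numbers $w(0)$ and $w(\infty)$ do not change. Since $\alpha$ and $\delta$ are fixed and $\alpha^f\ne\delta^f$, Theorem \ref{iso} allows no swap and gives $\zeta=\xi=1$.
\end{proof}

\begin{corollary}
Suppose $K\ne\Qp$. For each integer $s\ge3$ there are infinitely many pairwise non-isomorphic irreducible two-dimensional crystalline $E$-representations of $G_K$, with all $k_\sigma=s$, which have a common characteristic polynomial and a common filtration.
\end{corollary}

\begin{proof}
Take type I with $\alpha=p$ and $\delta=p^{s-1}$. For $t\in E\setminus\{0,1\}$, put $z_\sigma=t$ at one fixed embedding and $z_\sigma=1$ at the other $m-1\ge1$ embeddings. Then $w(0)=w(\infty)=0$, so these modules are weakly admissible and irreducible. They are pairwise non-isomorphic by Corollary \ref{families}(2). In the basis $(\eta_1+\eta_2,\ \eta_1+t\eta_2)$, the filtration does not depend on $t$.
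\end{proof}

\section*{Appendix}

\textbf{Rank one.} By Lemma \ref{key}, a module of rank one is $A\eta$ with $\varphi\eta=\alpha\eta$, $N=0$ and $g\eta=\chi(g)\eta$, for some $\alpha\in E^\times$ and some character $\chi$ of $G$. Its filtration is given by jumps $a_\sigma\in\Z$ with $a_{\sigma g}=a_\sigma$. As in Section \ref{invariants}, it is weakly admissible if and only if $m\,v_p(\alpha)=\sum_\sigma a_\sigma$. By \eqref{move}, the other such generators are the nonzero $E$-multiples of the $u_\zeta\eta$. The isomorphism class is thus given by the jumps and by $(\alpha,\chi)$ modulo $(\alpha,\chi)\sim(\zeta\alpha,\zeta^n\chi)$ for $\zeta\in\mu$.

\medskip\noindent
\textbf{Arbitrary weights in rank two.} Suppose that the jumps at $\sigma$ are $a_\sigma$ and $a_\sigma+k_\sigma$. Galois stability then also requires $a_{\sigma g}=a_\sigma$, and $t_H$ increases by $r\kappa\sum_\sigma a_\sigma$ on a submodule of rank $r$. So Theorem \ref{wa} holds with $m\,v_p(\alpha)$ and $m\,v_p(\delta)$ each decreased by $\sum_\sigma a_\sigma$. Theorem \ref{iso} holds with the added condition $a'_\sigma=a_\sigma$.

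\end{document}
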